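\documentclass{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\exl}{\operatorname{ex}_L}
\newcommand{\ov}{\overline}

\title{An approximate Erd\H{o}s--S\'os theorem for linear hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
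The Erd\H{o}s--S\'os theorem says that a graph of average degree greater than $k-1$ contains every tree with $k$ edges. We prove an asymptotic analogue for triple systems: a linear $3$-uniform hypergraph of average degree at least $(1+o(1))k$ contains every hypertree with $k$ edges. Nothing is assumed about the order of the host or the degrees of the hypertree. The bound is asymptotically tight, improves the general bound of Gy\'arf\'as, Ruszink\'o and S\'ark\"ozy by a factor of six, and contains the Elliott--R\"odl conjecture as a special case. In every uniformity $r\geq4$, we prove the same statement for hypertrees of maximum degree $o(k)$ and show that it fails without a degree condition.
\end{abstract}

\section{Introduction}

How many edges force a given tree? Erd\H{o}s and Gallai~\cite{EG} showed that a graph of average degree greater than $k-1$ contains a path with $k$ edges, and Erd\H{o}s and S\'os conjectured that it contains every tree with $k$ edges. After many partial results (see~\cite{DPRS,Pok,ReedStein} for recent ones), the conjecture was proved in 2026 by the model GPT-6 Astra~\cite{AB}; see also Riordan and Scott~\cite{RS}. Mubayi and Verstra\"ete~\cite{MV} then treated tight trees in hypergraphs.

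This paper concerns hypergraphs in which edges overlap as little as possible. An \emph{$r$-graph} is an $r$-uniform hypergraph, and it is \emph{linear} if no two vertices lie in more than one edge. An \emph{$r$-hypertree} is built from a single vertex by repeatedly adding an edge consisting of one old vertex and $r-1$ new ones. The \emph{linear Tur\'an number} $\exl(n,T)$ is the largest number of edges in an $n$-vertex linear $r$-graph with no copy of $T$.

Gy\'arf\'as, Ruszink\'o and S\'ark\"ozy~\cite{GRS} initiated the study of $\exl(n,T)$ for $3$-hypertrees. If $T$ has $k\geq2$ edges, then a greedy embedding gives $\exl(n,T)\leq(2k-3)n$, and they improved this to $1.5kn$ for paths. Disjoint Steiner triple systems give a lower bound of about $kn/3$. Later work has concentrated on small or special hypertrees; see Tang, Wu and Zhang~\cite{TWZ} and Adak and Verma~\cite{AV}. To our knowledge, the factor of six between the general bounds has not been reduced. The analogy with graphs suggests that the lower bound is the right one.

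\begin{question}\label{q}
Does every linear $r$-graph of average degree at least $(1+o(1))k$ contain every $r$-hypertree with $k$ edges?
\end{question}

The question is difficult even when $r=3$ and the host is a Steiner triple system. In that case it is the conjecture of Elliott and R\"odl~\cite{ER} that a Steiner triple system of order $n$ contains all hypertrees on $(1-o(1))n$ vertices, which was proved by Im, Kim, Lee and Methuku~\cite{IKLM}. For hosts that are dense but not complete, Im and Lee~\cite{IL} showed that minimum degree $(1/r+o(1))n$ forces all almost spanning hypertrees with $o(n)$ leaves. In Question~\ref{q}, however, the host may be arbitrarily sparse and irregular.

\subsection{Main theorems}

We answer Question~\ref{q} in every uniformity. For triple systems the answer is positive.

\begin{theorem}\label{thm:triple}
For every $\ve>0$ there is $k_0$ such that the following holds for all $k\geq k_0$. Every linear $3$-graph of average degree at least $(1+\ve)k$ contains every $3$-hypertree $T$ with $k$ edges. In other words, $\exl(n,T)<(1+\ve)kn/3$ for all $n$.
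\end{theorem}

The next proposition shows that $\exl(n,T)=(1/3+o(1))kn$ when $k$ and $n/k$ tend to infinity, whatever the shape of $T$. The construction is the standard one.

\begin{proposition}
Let $r\geq3$, let $k$ be sufficiently large, and let $T$ be an $r$-hypertree with $k$ edges. Then $\exl(n,T)\geq(k-r)(n-rk)/r$.
\end{proposition}
\begin{proof}
A \emph{Steiner system} is a linear $r$-graph in which every pair of vertices lies in an edge. By Wilson's theorem~\cite{Wilson}, one exists for every large order $m\equiv1\pmod{r(r-1)}$. Take the largest such $m\leq(r-1)k$. The system has all degrees at least $k-r$ and has fewer vertices than $T$. Take $\lfloor n/m\rfloor$ disjoint copies of it.
\end{proof}

Theorem~\ref{thm:triple} is a special case of the following statement.

\begin{theorem}\label{thm:main}
For every $r\geq3$ and $\ve>0$ there are $\mu>0$ and $k_0$ such that the following holds for all $k\geq k_0$. Let $T$ be an $r$-hypertree with $k$ edges, and suppose that $r=3$ or $\Delta(T)\leq\mu k$. Then every linear $r$-graph of average degree at least $(1+\ve)k$ contains $T$.
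\end{theorem}

For $r\geq4$ a degree condition is necessary, even in Steiner systems.

\begin{proposition}\label{prop:counter}
For every $r\geq4$ there is $c>0$ such that, for infinitely many $k$, some $r$-uniform Steiner system of degree at least $(1+c)k$ fails to contain some $r$-hypertree with $k$ edges.
\end{proposition}

Our starting point is the method of Im and Lee~\cite{IL}. They use the fact that links are matchings to turn a degree condition into a fractional solution, regularize it, round it by a nibble on copies of small hypertrees, and join the copies through a reservoir. Their fractional solution comes from Farkas' lemma and needs a dense host. Ours comes from a random walk. Since the link of $u$ is a matching, a random edge at $u$ covers any other given vertex with probability at most $1/d(u)$. Under the stationary distribution, the mean of $1/d(u)$ is the reciprocal of the average degree.

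In Section~\ref{sec:reg}, we show how to keep the walk almost stationary while it avoids used vertices. In Section~\ref{sec:round}, we round the resulting fractional embedding. In Section~\ref{sec:proof}, we show that either the walk rarely visits any set of $k$ vertices, or the host has a well-connected part of almost the same average degree, where a reservoir is available. Dichotomies in this spirit appear in~\cite{BFMPY,Pok}. Proposition~\ref{prop:counter} is proved in Section~\ref{sec:counter}.

\section{Preliminaries}

\subsection{General notations}

Throughout, $r\geq3$ is fixed and all constants may depend on $r$. We write $a\ll b$ to mean that $a>0$ is sufficiently small in terms of $b$, and hierarchies are chosen from right to left.

Let $H$ be a linear $r$-graph. We write $d(H)$, $\delta(H)$ and $\Delta(H)$ for its average, minimum and maximum degree. For a vertex $u$, let $E_u$ be the set of edges containing $u$, let $d(u)=|E_u|$, and let $N(u)$ be the set of other vertices in these edges. The \emph{link} of $u$ is the matching $\{e\setminus\{u\}:e\in E_u\}$. For $W\subseteq V(H)$, let $\vol(W)=\sum_{u\in W}d(u)$, and let $\partial W$ be the number of edges that meet $W$ but are not contained in it.

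Suppose that $d(H)\geq D>0$, and take a smallest nonempty induced subgraph of average degree at least $D$. In this subgraph,
\begin{equation}\label{eq:minimal}
\text{every vertex set $W$ meets at least $D|W|/r$ edges.}
\end{equation}
In particular, its minimum degree is at least $D/r$.

If $H$ has no isolated vertices, let $\pi(u)=d(u)/\vol(V(H))$. Let $P(u,v)=\frac1{(r-1)d(u)}$ for $v\in N(u)$, and $P(u,v)=0$ otherwise. The transition matrix $P$ is self-adjoint for the inner product $\langle\psi,\chi\rangle=\sum_u d(u)\psi(u)\chi(u)$. Its eigenvalues lie in $[-1/2,1]$, because $\langle\psi,(I+(r-1)P)\psi\rangle=\sum_e(\sum_{u\in e}\psi(u))^2\geq0$. Note also that
\begin{equation}\label{eq:cost}
\sum_u\frac{\pi(u)}{d(u)}=\frac1{d(H)}.
\end{equation}

\subsection{Matchings in hypergraphs}

A \emph{fractional matching} is a nonnegative weighting of the edges in which the edges at each vertex have total weight at most one. We use Kahn's fractional form of the nibble; see also Pippenger and Spencer~\cite{PS}.

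\begin{theorem}[Kahn~\cite{Kahn}]\label{thm:kahn}
Let $\alpha\ll\gamma,1/K$. Suppose that a hypergraph with edges of size at most $K$ has a fractional matching of total weight $w$ in which the edges containing any two given vertices have total weight at most $\alpha$. Then it has a matching of size at least $(1-\gamma)w$.
\end{theorem}

Vertices of large degree in $T$ violate the condition on pairs. For $r=3$ we handle them by merging matchings along short alternating paths, an idea familiar from randomized rounding~\cite{CVZ}.

\begin{lemma}\label{lem:merge}
Let $1/R\ll\rho,1/s$. Let a graph $\Gamma$ be the edge-disjoint union of matchings $L_1,\dots,L_s$, and let $\alpha_1,\dots,\alpha_s>0$ have sum at most one. There is a random matching of $\Gamma$ that contains each edge of $L_i$ with probability between $(1-\rho)\alpha_i$ and $\alpha_i$. It is a function of independent random variables attached to the edges, and whether it contains $e$ depends only on the variables within distance $R$ of $e$.
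\end{lemma}
\begin{proof}
Let $\alpha_0=1-\sum_{i\geq1}\alpha_i$ and $\eta=\rho/(2s)$, and choose $B$ with $2(1-\eta)^B\leq\eta$. Start with $N=\emptyset$, and do the following for $i=1,\dots,s$. The graph $N\cup L_i$ has maximum degree at most two. Delete each of its edges with probability $\eta$, and then delete all components with more than $2B$ edges. A given edge is deleted with probability at most $2\eta$. In each remaining component, keep only the edges of $L_i$ with probability $\alpha_i/(\alpha_0+\dots+\alpha_i)$, and otherwise keep only the edges of $N$. The kept edges form the new matching $N$.

The probabilities of the coin tosses telescope, so an edge of $L_i$ is in the final matching with probability between $(1-2\eta)^s\alpha_i$ and $\alpha_i$. If each component uses the coin attached to its first edge in a fixed order, then every decision is local.
\end{proof}

\subsection{Structure of hypertrees}

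In a rooted hypertree $T$, the \emph{top} of an edge is its vertex closest to the root, and its other vertices are \emph{lower}. A \emph{downward path} is a sequence of edges in which the top of each edge is a lower vertex of the previous one. The edges of $T$ can be partitioned into downward paths, one for each edge with no edge below it. A \emph{leaf edge} is an edge with at least $r-1$ vertices of degree one.

Let $T(f)$ be the subtree formed by an edge $f$ and all edges below it. The \emph{$M$-core} of $T$ is the subtree consisting of the root and the edges $f$ with $e(T(f))>M$. At most $e(T)/M$ core edges have no core edge below them, so the core has at most $e(T)/M+1$ leaf edges. A \emph{piece} is a subtree $T(f)$ such that $f$ is not in the core but its top is. We call $f$ the \emph{first edge} of the piece. Every piece has at most $M$ edges, and the pieces partition the edges outside the core.

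The \emph{$T$-walk} in $H$ is the following random map $\varphi:V(T)\to V(H)$. Choose the image of the root according to $\pi$. Then process the edges from the root downwards. If the top of an edge has image $u$, choose $e\in E_u$ uniformly and map the lower vertices to $e\setminus\{u\}$ by a uniform bijection. Each possible outcome has probability proportional to $\prod_t d(\varphi(t))^{1-d_T(t)}$. Hence the distribution of the $T$-walk does not depend on the root.

Consider a downward path $f_1,\dots,f_{2\ell}$, let $s$ be the top of $f_1$, and let $t$ be a lower vertex of $f_{2\ell}$. The subtree obtained from $T(f_1)$ by removing everything below $t$ is an \emph{$\ell$-connector} with \emph{ends} $s$ and $t$. Its other vertices are \emph{internal}.

\begin{lemma}\label{lem:cut}
Let $M\geq M_1$, and let $T$ be a rooted hypertree with at most $k$ edges. Then $T$ can be obtained from a rooted hyperforest $F$ by adding at most $k/M$ $\ell$-connectors, each with at most $M_1$ edges, with its ends in $F$ and with new internal vertices. Moreover, the $M$-cores of the components of $F$ have at most $8\ell k/M_1$ edges in total.
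\end{lemma}
\begin{proof}
Initially no vertex is marked. Call a connector \emph{admissible} if it has at most $M_1$ edges, has no marked internal vertex, and has at least $M$ edges below its end $t$. While the current tree has an admissible connector, choose one with $t$ as deep as possible. Delete its edges and internal vertices, mark $s$, and set aside the subtree below $t$ as a component with root $t$. There are at most $k/M$ steps, and no component of the resulting hyperforest $F$ has an admissible connector.

Partition the cores of the components into at most $k/M$ downward paths. Cut each path into subpaths of length $2\ell$, leaving between $1$ and $2\ell$ edges at the bottom. Each subpath, together with the top of the next edge, defines a connector that is not admissible. If this connector contains a core edge outside its subpath, then another of the downward paths hangs from a lower vertex of an edge of the subpath. This happens at most $k/M$ times. The other connectors have disjoint sets of edges and of internal vertices. Thus at most $k/M_1$ of them are too large, and at most $k/M$ have a marked internal vertex. The cores therefore have at most $2\ell(3k/M+k/M_1)$ edges.
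\end{proof}

\subsection{Other tools}

We use the Chernoff bound $\Prob(|X-\E X|\geq a\E X)\leq2e^{-a^2\E X/3}$ for binomial $X$ and $0<a<1$. For probability distributions $p,p_0$ on a finite set, let $D(p\|p_0)=\sum_xp(x)\log(p(x)/p_0(x))$ be their relative entropy. We use its chain rule and two standard consequences of Jensen's inequality:
\begin{equation}\label{eq:entropy}
D(p\|p_0)\leq\E_{p_0}(p/p_0-1)^2,\qquad \E_pZ\leq D(p\|p_0)+\log\E_{p_0}e^Z\quad\text{for every function }Z.
\end{equation}

\section{Regularization}\label{sec:reg}

When the $T$-walk is forced to avoid used vertices, each step changes its distribution slightly. Over $k$ steps these changes could destroy the estimate~\eqref{eq:cost}. We prevent this by recording the accumulated error and correcting it at every step.

An \emph{incidence} of $H$ is a pair $(u,e)$ with $e\in E_u$. For a function $g$ on incidences, let $\ov g(u)$ be the average of $g(u,e)$ over $e\in E_u$, and let $g^+=\max\{g,0\}$. Let $\|g\|^2=\sum_u\pi(u)\ov{g^2}(u)$, which is the average of $g^2$ over all incidences. A \emph{density} is a function $q\geq0$ on incidences with $\ov q\equiv1$.

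\begin{definition}
A \emph{defect} is a function $g\leq2$ on incidences such that $\sum_{u\in e}g(u,e)=0$ for every edge $e$. It \emph{represents} a probability distribution $p$ on $V(H)$ if $p(u)=\pi(u)(1-\ov g(u))$ for all $u$.
\end{definition}

Every defect satisfies $g\geq-2(r-1)$, so a represented distribution satisfies $p\leq(2r-1)\pi$.

\begin{lemma}\label{lem:control}
Let a defect $g$ represent $p$. There is a density $q$ with
\[
q(u,e)\leq\min\{2r,\,1+20r\ov{|g|}(u)\}\qquad\text{and}\qquad\ov{(q-1)^2}\leq\ov{g^2}
\]
such that the following holds for every density $q'\leq(1+\frac1{2r})q$. Choose $u$ according to $p$, choose $e\in E_u$ with probability $q'(u,e)/d(u)$, and choose $v\in e\setminus\{u\}$ uniformly. Then the distribution of $v$ is represented by a defect $g'$ with
\[
\|g'\|\leq\Bigl(1-\frac1{44r^3}\Bigr)\|g\|+2r\Bigl(\sum_up(u)\ov{(q'-q)^2}(u)\Bigr)^{1/2}.
\]
\end{lemma}
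\begin{proof}
Call $u$ \emph{rough} if $\ov{|g|}(u)>1/10$. Let $h=g$ at rough vertices and $h=g^+$ at the others. Note that $\ov h\leq1$, and define
\[
q=\frac{2-h}{2-\ov h},\qquad m=1-\ov g,\qquad a=\frac m{2-\ov h}.
\]
We have $q\leq2r$ and $|q-1|\leq|h-\ov h|$ everywhere, and $q\leq1+\ov h$ at vertices that are not rough. This gives the bounds on $q$. At a rough vertex $a=m/(1+m)\leq1-\frac1{2r}$, and at any other vertex $0.45\leq a\leq0.58$.

Let $j=mq'$ and
\[
g'(v,e)=g(v,e)+j(v,e)-\frac1{r-1}\sum_{u\in e\setminus\{v\}}j(u,e).
\]
This function sums to zero on each edge. Since $0\leq j\leq(1+\frac1{2r})a(2-h)\leq2-g$, it is a defect. The quantity $\pi(v)(1-\ov{g'}(v))$ equals $\sum_{e\in E_v}\sum_{u\in e\setminus\{v\}}\frac{p(u)q'(u,e)}{(r-1)d(u)}$, so $g'$ represents the distribution of $v$.

Put $s=r/(r-1)\in(1,3/2]$ and $\kappa=sa$. The function $g'$ is the orthogonal projection of $g+s(j-1)$ onto the space of functions that sum to zero on each edge. Hence $\|g'\|\leq\|z\|+s\|m(q'-q)\|$, where
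\[
z=g+s(mq-1)=g-s\ov g-\kappa(h-\ov h).
\]
As $m\leq2r$ and $m\pi=p$, the second term is bounded as required. For the first, at each vertex we have
\[
\ov{z^2}\leq\tfrac14\ov g^{\,2}+\operatorname{Var}(g-\kappa h),
\]
where the variance is taken over $E_u$.

If $u$ is rough and $m\geq1/2$, then $\kappa\in[1/3,3/2]$, so $\ov{z^2}\leq\frac49\ov{g^2}$. If $u$ is rough and $m<1/2$, then $\ov{g^2}-\ov{z^2}\geq\frac34\ov g^{\,2}\geq\frac3{16}\geq\ov{g^2}/(22r^2)$. If $u$ is not rough, then $\kappa\in[0.45,0.87]$. Using $gh=h^2$ and $x^2/4-(x-y)^2\leq y^2/3$, we obtain
\[
\ov{z^2}\leq\ov{g^2}-(2\kappa-\kappa^2)\ov{h^2}+\tfrac14\ov g^{\,2}-(\ov g-\kappa\ov h)^2\leq\ov{g^2}-(2\kappa-\tfrac43\kappa^2)\ov{h^2}\leq\ov{g^2}-\tfrac12\ov{h^2}.
\]
Together these give $\|z\|^2\leq\|g\|^2-\|g^+\|^2/(22r^2)$. Finally, $\|g\|^2\leq r\|g^+\|^2$, because $g$ sums to zero on each edge.
\end{proof}

We will embed the core of $T$ and obtain a fractional embedding of its pieces. The next two definitions give the hypothesis and the conclusion. Both refer to the parameter $k$.

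\begin{definition}
A subtree $T_0$ of $T$ is \emph{$(c,\delta)$-scattered} in $H$ if the $T$-walk $\varphi$ satisfies
\[
\E\bigl[\exp\bigl(c\,|V(T_0)\cap\varphi^{-1}(X)|\bigr)\bigm|\varphi(t)=u\bigr]\leq e^{\delta k}
\]
for all $t\in V(T)$, all $u\in V(H)$ and all $X\subseteq V(H)$ with $|X|\leq k$.
\end{definition}

\begin{definition}
Let $J$ be a set of at most $k$ indices. For $j\in J$, let $v_j\in V(H)$, and let $(A_j,B_j)$ be a random pair of disjoint vertex sets such that $A_j$ is in the link of $v_j$ and $|A_j\cup B_j|\leq K$. This family is \emph{$(\ve,K)$-spread} if there are $a_j,b_j\leq K/k$ with $\sum_j(a_j+b_j)\leq1-\ve$ such that, for all $j$ and all distinct vertices $x,y$,
\[
\Prob(x\in A_j)\leq a_j,\qquad\Prob(x\in B_j)\leq b_j,\qquad\Prob(x\in A_j\cup B_j,\ y\in B_j)\leq K/k^2.
\]
\end{definition}

The proof below closes an entropy estimate by a Gronwall argument, as in Yau's relative entropy method~\cite{Yau}.

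\begin{lemma}\label{lem:fractional}
Let $1/k\ll1/M,\delta$ and $\delta\ll c,\ve\leq1/2$. Let $H$ be a linear $r$-graph with $d(H)\geq(1+\ve)k$ and $\delta(H)\geq k/r$. Let $T$ be a rooted hypertree with at most $k$ edges whose $M$-core $T_0$ is $(c,\delta)$-scattered in $H$. Then there are an embedding of $T_0$ in $H$ and, for each piece $j$, a random injective extension of it to that piece, with the following property.

Let $v_j$ and $A_j$ be the images of the top and of the lower vertices of the first edge of piece $j$, and let $B_j$ be the image of its other vertices. Then this family is $(\ve/4,K)$-spread for some $K=K(r,M)$.
\end{lemma}
\begin{proof}
Choose $\eta$ with $\delta\ll\eta\ll\ve$. In this proof, $C$ denotes constants depending only on $r$ and $c$. Order the edges of $T$ as $f_1,\dots,f_m$, first those of the core and then those of the pieces, so that each edge precedes the edges below it.

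We construct a random map $\varphi$. Choose the image of the root according to $\pi$, which is represented by the zero defect. At step $i$, let $u_i$ be the image of the top of $f_i$. Inductively, the unconditional distribution of $u_i$ is represented by a defect $g_i$. Let $q_i$ be the density given by Lemma~\ref{lem:control}. Note that $g_i$ and $q_i$ are not random.

A vertex is \emph{forbidden} at step $i$ if it is already the image of a vertex of the core or of the piece containing $f_i$. Thus different pieces are allowed to overlap. An edge $e\in E_{u_i}$ is \emph{blocked} if $e\setminus\{u_i\}$ contains a forbidden vertex. Let $\beta_i$ be the proportion of blocked edges in $E_{u_i}$.

If $\beta_i\leq\eta$, choose an unblocked edge $e\in E_{u_i}$ with probability proportional to $q_i(u_i,e)$. Otherwise the step \emph{fails}, and we choose from all of $E_{u_i}$ with probability proportional to $q_i(u_i,e)$. In both cases, map the lower vertices of $f_i$ to $e\setminus\{u_i\}$ by a uniform bijection.

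Write $Q_i(e)/d(u_i)$ for the probability of choosing $e$, given the earlier steps. Since $q_i\leq2r$, we always have
\begin{equation}\label{eq:step}
Q_i(e)\leq\frac{q_i(u_i,e)}{1-2r\eta},\qquad\frac1{d(u_i)}\sum_{e\in E_{u_i}}(Q_i(e)-q_i(u_i,e))^2\leq C\beta_i.
\end{equation}
We may therefore apply Lemma~\ref{lem:control} with $q'(u,e)=\E[Q_i(e)\mid u_i=u]$, taking $q'=q_i$ at vertices of probability zero. This gives a defect representing the distribution of the image of each lower vertex of $f_i$, and completes the definition of the process.

Let $x_0=0$ and $x_i=\E\max_{j\leq i}\beta_j$. By~\eqref{eq:step} and convexity, the defect created at step $i$ has norm at most $(1-\frac1{44r^3})\|g_i\|+C\sqrt{x_i}$. Summing a geometric series along the path from the root gives
\begin{equation}\label{eq:defect}
\|g_i\|^2\leq Cx_{i-1}.
\end{equation}
Let $D_i$ be the relative entropy of the process up to step $i$ with respect to the corresponding part of the $T$-walk. The chain rule, \eqref{eq:entropy}, \eqref{eq:step} and the bound on $\ov{(q_i-1)^2}$ give
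\begin{equation}\label{eq:D}
D_i\leq C\sum_{j\leq i}\bigl(\E\beta_j+\|g_j\|^2\bigr)\leq C\sum_{j\leq i}x_j.
\end{equation}

We next bound $x_i$ in terms of $D_{i-1}$. Let $Y_i$ be the number of core vertices mapped into $N(u_i)$ before step $i$, divided by $d(u_i)$. By linearity, $\beta_i\leq Y_i+r^2M/k$. Each neighbourhood $N(u)$ can be split into at most $2rd(u)/k$ sets of size at most $k$. Since $T_0$ is scattered, convexity shows that $\exp(ckY_i/(2r))$ has expectation at most $e^{\delta k}$ under the $T$-walk. Apply~\eqref{eq:entropy} with $Z=\frac{ck}{2r}\max_{j\leq i}Y_j$, and then use~\eqref{eq:D}. We obtain
\[
x_i\leq\frac{2r}{ck}\bigl(D_{i-1}+\delta k+\log k\bigr)+\frac{r^2M}k\leq C\delta+\frac Ck\sum_{j<i}x_j.
\]
Hence $x_m\leq C\delta(1+C/k)^k\leq\sqrt\delta$. In particular, the event $\mathcal F$ that some step fails has probability at most $\sqrt\delta/\eta$.

Let $w_i=\max_eq_i(u_i,e)/d(u_i)$, so that $w_i\leq2r^2/k$. By~\eqref{eq:cost} and the upper bound on $q_i$, we have $\E w_i\leq1/d(H)+C\|g_i\|/k$. Together with~\eqref{eq:defect}, this yields
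\[
\E\Bigl[\sum_iw_i+\eta^{-1}\one_{\mathcal F}\Bigr]\leq\frac1{1+\ve}+C\delta^{1/4}+\frac{\sqrt\delta}{\eta^2}\leq1-\frac\ve2.
\]
Fix an outcome of $\varphi|_{T_0}$ for which the conditional expectation is at most $1-\ve/2$. Conditionally on it, $\mathcal F$ has probability at most $\eta$. In particular, no core step failed, so $\varphi|_{T_0}$ is an embedding. Conditioning further on the complement of $\mathcal F$ gives the random injective extensions.

By linearity and~\eqref{eq:step}, step $i$ covers a given new vertex with conditional probability at most $w_i/(1-2r\eta)$. So we may take $a_j$ and $b_j$ to be the sums of $\E[w_i\mid\varphi|_{T_0}]/((1-2r\eta)(1-\eta))$ over the first edge and over the other edges of piece $j$, respectively. Their total is at most $1-\ve/4$.

It remains to check the condition on pairs. Two vertices $x,y$ are introduced at two specified different steps with probability $O(k^{-2})$. Suppose that both are introduced at a step $i$ other than the first of the piece. Then $u_i$, which was introduced earlier in the piece, must lie in the unique edge through $x$ and $y$, and that edge must be chosen. This also has probability $O(k^{-2})$.
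\end{proof}

\section{Rounding}\label{sec:round}

\begin{lemma}\label{lem:round}
Let $1/k\ll\mu\ll\ve,1/K$, and let $(v_j,A_j,B_j)_{j\in J}$ be an $(\ve,K)$-spread family in a linear $r$-graph. Suppose that $r=3$, or that no vertex equals $v_j$ for more than $\mu k$ indices $j$. Then one can choose an outcome of each $(A_j,B_j)$ so that the sets $A_j\cup B_j$ are pairwise disjoint.
\end{lemma}
\begin{proof}
Let $\rho=\ve/20$, and choose $\gamma$ with $\mu\ll\gamma\ll\rho,1/K$. Write $n(v)=|\{j:v_j=v\}|$. By the pigeonhole principle applied to $\lceil1/\gamma\rceil$ scales, there are $\mu\leq\mu_2\ll\mu_1\ll\gamma$ such that at most $\gamma k$ indices satisfy $\mu_2k<n(v_j)\leq\mu_1k$. Let $J'$ be the set of the other indices. Call $v$ \emph{heavy} if $n(v)>\mu_1k$. There are at most $1/\mu_1$ heavy vertices, and there are none if $r\geq4$.

We first set aside parts of the links of heavy vertices. For heavy $v$, let $\alpha_v=\rho\mu_1+\sum_{j:v_j=v}a_j$. Let $b$ be the sum of all $b_j$ and of those $a_j$ for which $v_j$ is not heavy. Then $b+\sum_v\alpha_v\leq1-\ve+\rho$. The links of the heavy vertices are edge-disjoint graph matchings. Apply Lemma~\ref{lem:merge} to them with weights $\alpha_v/(1-\ve/2)$.

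Independently, declare each vertex \emph{reserved} with probability $\rho$, \emph{released} with probability $\rho$, and neither otherwise. Remove from the random matching every pair containing a reserved or released vertex, and call the result $N$.

A \emph{slot} is an index in $J'$, a vertex, or a pair in the link of a heavy vertex. An index is always \emph{active}. A pair is active if it belongs to $N$. A vertex is active if it is neither reserved nor covered by $N$. A pair in the link of $v$ is active with probability at least $(1-5\rho)\alpha_v/(1-\ve/2)\geq\alpha_v$. A vertex is active with probability at least $1-\rho-\sum_v\alpha_v/(1-\ve/2)\geq b$.

Let $j\in J'$. We identify an outcome $(A,B)$ of $(A_j,B_j)$ with the set of slots $\omega=\{j,A\}\cup B$ if $v_j$ is heavy, and with $\omega=\{j\}\cup A\cup B$ otherwise. We call $A\cup B$ its \emph{vertex set}, and write $\nu(\omega)$ for its probability. For a slot $z$, let $\lambda_z=\sum_{\omega\ni z}\nu(\omega)$. The preceding bounds give
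\begin{equation}\label{eq:load}
\lambda_z\leq\Prob(z\text{ is active}).
\end{equation}
Moreover, if $y$ is a vertex that neither equals $z$ nor belongs to $z$, then
\begin{equation}\label{eq:codeg}
\sum\{\nu(\omega):z\in\omega,\ y\text{ is in the vertex set of }\omega\}\leq2rK\mu_2.
\end{equation}
Indeed, the definition of a spread family bounds all contributions by $2K/k$, except when $z$ is a vertex, $z,y\in A_j$, and $v_j$ is not heavy. In that case $v_j$ lies in the edge through $z$ and $y$. This leaves at most $r\mu_2k$ indices, each contributing at most $K/k$.

For a subset $S$ of an outcome, let $Z(S)$ be the indicator that all slots of $S$ are active, divided by the probability of this event. Released vertices are active, so $Z(S)\leq C_1:=\rho^{-K-1}/\mu_1$. Give $\omega$ the weight $\nu(\omega)Z(\omega)$, and let $\Lambda_z$ be the total weight of the outcomes containing $z$. The expected total weight is $|J'|$, and
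\[
\E\bigl(\Lambda_z-\lambda_zZ(\{z\})\bigr)^2=\sum_{\omega,\omega'\ni z}\nu(\omega)\nu(\omega')\,\E\bigl[(Z(\omega)-Z(\{z\}))(Z(\omega')-Z(\{z\}))\bigr].
\]
The union of the heavy links has maximum degree at most $1/\mu_1$. Hence, by the locality in Lemma~\ref{lem:merge}, for each $\omega'$ there is a set of at most $C_2=C_2(\rho,\mu_1,K)$ vertices such that the activity of slots avoiding this set is independent of the activity of the slots of $\omega'$. If $\omega\setminus\{z\}$ avoids this set, then $Z(\omega)=Z(\{z\})Z(\omega\setminus\{z\})$ and the corresponding term vanishes. By~\eqref{eq:codeg}, the sum is at most $2rKC_1^2C_2\mu_2\lambda_z$.

Since $\lambda_zZ(\{z\})\leq1$ by~\eqref{eq:load}, we obtain $\Prob(\Lambda_z>1+\gamma)\leq\sqrt{\mu_2}\,\lambda_z$. Delete all outcomes containing a slot with $\Lambda_z>1+\gamma$. As $\Lambda_z\leq C_1$ and $\sum_z\lambda_z\leq(K+1)k$, the expected deleted weight is at most $\gamma k$. The remaining weight never exceeds $(1+\gamma)|J'|$. By Markov's inequality, it is at least $|J'|-4\gamma k$ with probability at least $1/2$.

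Each $j\in J$ has at least $k/(2K^2)$ outcomes with pairwise disjoint vertex sets, since any vertex is used with probability at most $2K/k$. By the Chernoff bound, with probability $1-o(1)$, for every $j$ more than $7K\gamma k$ of these sets consist of reserved vertices. Fix a choice for which this event and the previous one both hold.

After division by $1+\gamma$, the remaining weights form a fractional matching on the active slots. By~\eqref{eq:codeg}, any two slots lie in weight at most $2rKC_1\mu_2$. Theorem~\ref{thm:kahn} gives a matching of size at least $|J'|-6\gamma k$. Distinct active slots share no vertex and contain no reserved vertex. We have thus chosen disjoint outcomes for all but at most $7\gamma k$ indices of $J$. Choose the rest greedily among the reserved outcomes.
\end{proof}

Lemmas~\ref{lem:fractional} and~\ref{lem:round} together give the following.

\begin{corollary}\label{cor:embed}
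Let $1/k\ll\mu\ll1/M,\delta$ and $\delta\ll c,\ve\leq1/2$. Let $H$ be a linear $r$-graph with $d(H)\geq(1+\ve)k$ and $\delta(H)\geq k/r$. Let $T$ be a rooted hypertree with at most $k$ edges whose $M$-core is $(c,\delta)$-scattered in $H$. If $r=3$ or $\Delta(T)\leq\mu k$, then $H$ contains $T$.
\end{corollary}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Transient hypergraphs}

For $\psi:V(H)\to[0,\infty)$, let $\En(\psi)=\sum_{e\in E(H)}(\max_e\psi-\min_e\psi)^2$. We call $H$ \emph{$(\theta,\delta)$-transient} if, for every such $\psi$ and every set $X$ of at most $k$ vertices,
\[
\theta\sum_{x\in X}d(x)\psi(x)^2\leq\En(\psi)+\delta\langle\psi,\psi\rangle.
\]
It is essential that the constant $c$ in the next lemma does not depend on $\delta$.

\begin{lemma}\label{lem:transient}
Let $1/k\ll1/M\ll\delta,\theta\leq1$ and $c=\theta/(16r^2)$. Let $H$ be $(\theta,\delta)$-transient with $\delta(H)\geq k/r$. Then the $M$-core of every rooted hypertree with at most $k$ edges is $(c,4\delta)$-scattered in $H$.
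\end{lemma}
\begin{proof}
Fix $X$ with $|X|\leq k$, and let $a=\theta/(2r)$. We have $\langle\psi,(I-P)\psi\rangle\geq\En(\psi)/(r-1)$, so transience gives $\langle\psi,P\psi\rangle\leq(1+\delta)\langle\psi,e^{-a\one_X}\psi\rangle$ for $\psi\geq0$. Therefore the nonnegative self-adjoint matrix
\[
\widetilde P(u,v)=e^{a\one_X(u)/2}P(u,v)e^{a\one_X(v)/2}
\]
has norm at most $e^\delta$. Taking $\chi(x)=\one_X(x)/\sqrt{d(x)}$, we obtain for all $m\geq0$ that
\begin{equation}\label{eq:down}
\sum_{x,y\in X:\ d(y)\leq d(x)}\widetilde P^m(x,y)\leq\langle\chi,\widetilde P^m\chi\rangle\leq ke^{\delta m}.
\end{equation}

Let $v_0,\dots,v_n$ be the Markov chain with transition matrix $P$ and any fixed starting point. Let $S$ be the number of its visits to $X$ at times $1,\dots,n$. We cover these visits by intervals. Put $t_0=0$. As long as there is a visit after $t_{j-1}$, let $s_j$ be the time of the first one. Let $t_j$ be the time of the last visit to a vertex of $X$ of degree at most $d(v_{s_j})$. Then $d(v_{s_1})<d(v_{s_2})<\cdots$.

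Let $\mathcal A$ be the event that this procedure gives a specified sequence of $N$ intervals $[s_j,t_j]$. All transition probabilities are at most $2/k$, and the order of the vertices $v_{s_j}$ is determined by their degrees. Hence
\[
\Prob(\mathcal A)\leq\binom{|X|}N\Bigl(\frac2k\Bigr)^N\leq\frac{2^N}{N!}.
\]
By the Markov property and~\eqref{eq:down}, we also have
\[
\E[e^{aS}\one_{\mathcal A}]\leq\prod_{j=1}^N\Bigl(\frac2k\cdot e^a\cdot ke^{\delta(t_j-s_j)}\Bigr)\leq4^Ne^{\delta n}.
\]
The Cauchy--Schwarz inequality gives $\E[e^{aS/2}\one_{\mathcal A}]\leq(8^N/N!)^{1/2}e^{\delta n}\leq C_\delta\delta^{2N}e^{\delta n}$, where $C_\delta\geq1$ depends only on $\delta$. A sequence of intervals is determined by two $N$-subsets of $\{1,\dots,n\}$. Summing over all sequences, we get
\[
\E e^{aS/2}\leq C_\delta(1+\delta)^{2n}e^{\delta n}\leq C_\delta e^{3\delta n}.
\]

Now consider the $T$-walk on a downward path with $n$ edges, given the image of its top. The images of the tops of its edges, followed by one lower vertex of its last edge, form the above Markov chain. Let $S'$ count all lower vertices of the path that are mapped into $X$. If the edge chosen at some step has $b$ new vertices in $X$, then the chain enters $X$ at that step with probability $b/(r-1)$. Since $e^{2cb}\bigl(1-\frac b{r-1}(1-e^{-a/2})\bigr)\leq1$, we have $\E e^{2cS'-aS/2}\leq1$. By Cauchy--Schwarz again, $\E e^{cS'}\leq C_\delta e^{3\delta n}$.

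Finally, let $T_0$ be the core and let $t\in V(T)$. Reroot $T$ at $t$, and condition on the image of the vertex of $T_0$ nearest to $t$. Since $T_0$ has at most $k/M+1$ leaf edges, it splits into at most $k/M+1$ downward paths. Exposing these in turn bounds the required expectation by $e^cC_\delta^{k/M+1}e^{3\delta k}\leq e^{4\delta k}$.
\end{proof}

\subsection{Connecting lemma}

Call $W\subseteq V(H)$ \emph{$(\ell,\gamma)$-linked} if there is a set $Y\subseteq V(H)$ with $\gamma k\leq|Y|\leq k/\gamma$ and the following property. For each $u\in W$, there is a set $Y_u\subseteq Y\setminus\{u\}$ of size at least $0.9|Y|$ such that $u$ is joined to each $y\in Y_u$ by at least $\gamma k$ linear paths of length $\ell$ that are disjoint apart from $u$ and $y$.

\begin{lemma}\label{lem:cluster}
Let $1/k\ll\gamma\ll1/L\ll\rho\leq1$, and let $H$ be a linear $r$-graph on $V$ with $\delta(H)\geq\rho k$. There are $\ell\leq L$ and disjoint $(\ell,\gamma)$-linked sets, called clusters, such that
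\begin{enumerate}
\item[(1)] at most $\rho\vol(V)$ edges meet a cluster without being contained in it, and
\item[(2)] every set of at most $k$ vertices outside the clusters has volume at most $2\rho\vol(V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\tau$ with $1/L\ll\tau\ll\rho$. All entries of $P^j$ are at most $1/(\rho k)$ for $j\geq1$. For even $\ell\geq2$, consider the vectors $G(u)=\sqrt k\,P^\ell(u,\cdot)\in\mathbb R^V$, with the Euclidean norm $|\cdot|$. Expand each function $\sqrt k\,P(\cdot,x)$ in eigenfunctions of $P$. This gives a measure $\sigma$ on $[-1/2,1]$, of mass at most $1/\rho$ and independent of $\ell$, such that
\[
\sum_{u,v}\pi(u)P^j(u,v)|G(u)-G(v)|^2=2\int\lambda^{2\ell-2}(1-\lambda^j)\,d\sigma(\lambda).
\]
For $j\in\{1,\ell\}$, the right side is at most $4\int(\lambda^\ell-\lambda^{2\ell})\,d\sigma$. These bounds telescope over $\ell=2,4,8,\dots$. So we can fix an even $\ell\leq L$ for which the left side is at most $\tau^4$ for both values of $j$.

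Call $u$ \emph{stable} if the vertices $x$ with $|G(x)-G(u)|>\tau$ have total probability at most $\tau$ under $P^\ell(u,\cdot)$. The unstable vertices have $\pi$-measure at most $\tau$. Choose $h\in[\rho/2,\rho]$ uniformly, and let $U$ be the set of stable vertices with $|G(u)|\geq h$.

Suppose that $u,v\in U$ and $|G(u)-G(v)|>2\tau$. No $G(x)$ is within distance $\tau$ of both vectors, so stability gives $G(u)\cdot G(v)\leq2\tau/\rho$. Hence $|G(u)-G(v)|\geq\rho/2>4\tau$. Thus $|G(u)-G(v)|\leq2\tau$ is an equivalence relation on $U$. We take its classes as the clusters.

At most $(\tau+r\tau^2)\vol(V)$ edges contain an unstable vertex or two vertices whose vectors are more than $\tau$ apart. Any other edge is counted in (1) only if $h$ separates the norms of its vectors, which has probability at most $2\tau/\rho$. So we can fix $h$ such that (1) holds.

Let $X$ be a set of at most $k$ stable vertices outside $U$. For $x\in X$, Cauchy--Schwarz gives $P^\ell(x,X)\leq|G(x)|\leq\rho$. Since $\ell$ is even,
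\[
\pi(X)^2\leq\sum_u\pi(u)P^{\ell/2}(u,X)^2=\sum_{x\in X}\pi(x)P^\ell(x,X)\leq\rho\,\pi(X).
\]
This proves (2).

It remains to show that each cluster is linked. Fix a vertex $z$ in it, and let $Y=\{y:P^\ell(z,y)\geq\rho^2/(8k)\}$. Since $|G(z)|^2\geq\rho^2/4$, we have $\rho^4k/8\leq|Y|\leq8k/\rho^2$. For $u$ in the cluster, let $Y_u$ consist of those $y\in Y\setminus\{u\}$ with $P^\ell(u,y)\geq\rho^2/(16k)$. As $|G(u)-G(z)|\leq2\tau$, we have $|Y_u|\geq0.9|Y|$.

Fix $y\in Y_u$, and run the walk from $u$ along a path of length $\ell$. For any $x\notin\{u,y\}$, the probability that it ends at $y$ and that one of its edges contains $x$ is $O_{\rho,L}(k^{-2})$. Indeed, the last step must hit $y$. In addition, either an earlier step covers $x$, or step $\ell-1$ must reach the edge through $x$ and $y$.

The same bound holds for the probability that the walk ends at $y$ and is not injective. In this event, before the last step, either some vertex is repeated, or $y$ is covered, or step $\ell-1$ reaches an edge through $y$ and a previously used vertex. Each alternative has probability $O_{\rho,L}(k^{-1})$. Consequently, every set of at most $rL\gamma k$ vertices other than $u,y$ is avoided by a linear $u$--$y$ path of length $\ell$. We choose the required paths greedily.
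\end{proof}

The next proof uses Maz'ya's dyadic truncation~\cite{Mazya} and the usual level-set argument for Cheeger's inequality.

\begin{lemma}\label{lem:connect}
Let $1/k\ll\gamma\ll1/L\ll\delta,\theta\ll1/r$. If $\delta(H)\geq k/r$ and $H$ is not $(\theta,\delta)$-transient, then for some $\ell\leq L$ there is a nonempty $(\ell,\gamma)$-linked set $W$ with $\partial W\leq12\sqrt{r\theta}\,\vol(W)$.
\end{lemma}
\begin{proof}
Let $X$ and $\psi$ violate transience. For $j\in\mathbb Z$, put $\psi_j=\min\{(2^{-j}\psi-1)^+,1\}$. Then
\[
\sum_j4^j\En(\psi_j)\leq\En(\psi),\qquad\sum_j4^j\one_{\{\psi_j>0\}}\leq2\psi^2,\qquad\sum_j4^j\one_{\{\psi_j=1\}}\geq\frac{\psi^2}{16}.
\]
Replacing $\psi$ by a suitable $\psi_j$, we may assume that $0\leq\psi\leq1$ and that the sets $U=\{\psi>0\}$ and $X_1=X\cap\{\psi=1\}$ satisfy
\begin{equation}\label{eq:capacity}
\En(\psi)+\tfrac\delta2\vol(U)<16\theta\vol(X_1).
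\end{equation}
All volumes in this proof are taken in $H$.

Choose $\rho$ with $1/L\ll\rho\ll\delta,\theta$. Starting from $H[U]$, repeatedly delete a vertex $v$ whose current degree is less than $r\rho\,d_H(v)$. This removes at most $r\rho\vol(U)$ edges and leaves a hypergraph $H^*$ in which all degrees are at least $\rho k$. At most $\En(\psi)$ edges meet $X_1$ and leave $U$. So the degrees in $H^*$ of the vertices of $X_1$ sum to at least
\[
\vol(X_1)-r\En(\psi)-r^2\rho\vol(U)\geq\tfrac34\vol(X_1).
\]
Apply Lemma~\ref{lem:cluster} to $H^*$. By (2) and~\eqref{eq:capacity}, the clusters $Z$ satisfy $\sum_Z\vol(Z\cap X_1)\geq\vol(X_1)/2$.

The minimum of $\psi$ is zero on every edge that leaves $U$. An edge inside $U$ that meets a cluster without being contained in it was either deleted or is counted in (1). Therefore
\[
\sum_Z\En(\psi\one_Z)\leq r\En(\psi)+r(r+1)\rho\vol(U)\leq17r\theta\vol(X_1).
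\]
Hence some nonzero $\chi=\psi\one_Z$ satisfies $\En(\chi)\leq34r\theta\langle\chi,\chi\rangle$. The sets $W_s=\{\chi^2>s\}\subseteq Z$ satisfy $\int_0^1\vol(W_s)\,ds=\langle\chi,\chi\rangle$ and
\[
\int_0^1\partial W_s\,ds=\sum_e\bigl(\max_e\chi^2-\min_e\chi^2\bigr)\leq2\sqrt{\En(\chi)\langle\chi,\chi\rangle}\leq12\sqrt{r\theta}\,\langle\chi,\chi\rangle.
\]
One of these sets is as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\ve\leq1/2$. Choose constants with
\[
\frac1k\ll\mu\ll\frac1M\ll\gamma'\ll\frac1{M_1}\ll\gamma\ll\frac1L\ll\delta\ll\theta,p\ll\ve,
\]
and let $c=\theta/(16r^2)$. Root $T$ arbitrarily, and let $H$ be the host. By passing to a subgraph, we may assume that~\eqref{eq:minimal} holds with $D=(1+\ve)k$. If $H$ is $(\theta,\delta)$-transient, then it contains $T$ by Lemma~\ref{lem:transient} and Corollary~\ref{cor:embed}.

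Otherwise, let $W$ and $\ell$ be given by Lemma~\ref{lem:connect}, and let $Y$ and $Y_u$ witness that $W$ is linked. The number of edges meeting $W$ is at least $\vol(W)/r$, so all but a $12r\sqrt{r\theta}$ proportion of them lie in $W$. By~\eqref{eq:minimal}, we obtain $d(H[W])\geq(1+\ve/2)k$.

We now choose a reservoir. A \emph{half-connector} is a hypertree with at most $M_1$ edges and two specified vertices at distance $\ell$. Fix a half-connector, a vertex $u\in W$ and a vertex $y\in Y_u$. There are at least $\gamma k/(2r^2M_1)$ copies of the half-connector with its specified vertices at $u$ and $y$ that are otherwise disjoint. Indeed, while fewer than $\gamma k/(2r)$ vertices are used, we can pick an unused $u$--$y$ path of length $\ell$ and extend it greedily, as $\delta(H)\geq k/r$.

Let $R\subseteq V(H)$ contain each vertex independently with probability $p$. Call $u\in W$ \emph{good} if
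\begin{enumerate}
\item[(i)] $|Y\cap R|\leq1.1p|Y|$ and $|Y_u\cap R|\geq0.8p|Y|$, and
\item[(ii)] for every $y\in Y_u$ and every half-connector, at least $\gamma'k$ of the above copies have all their other vertices in $R$.
\end{enumerate}
By the Chernoff bound and a union bound over $O(k)$ events, each $u$ is good with probability $1-o(1)$. Let $W'$ be the set of good vertices outside $R$. Then $\E\,e(H[W'])\geq(1-2rp)e(H[W])$, so we can fix $R$ with $d(H[W'])\geq(1+\ve/4)k$. Take a subgraph $H'$ of $H[W']$ with $d(H')\geq(1+\ve/4)k$ and $\delta(H')\geq k/r$.

Apply Lemma~\ref{lem:cut} to $T$ to obtain a hyperforest $F$. List its components, and join the roots of consecutive components by a new edge with $r-2$ new vertices. This gives a hypertree $T'\supseteq F$, which we root at the first root. We have $e(T')\leq k$ and $\Delta(T')\leq\Delta(T)+2$. The $M$-core of $T'$ has at most $8\ell k/M_1+k/M$ edges, and hence at most $\delta k$ vertices. It is therefore $(c,\delta)$-scattered in $H'$. By Corollary~\ref{cor:embed}, applied with $\ve/4$ and $2\mu$, there is an embedding of $T'$, and thus of $F$, in $H'$.

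It remains to add the connectors. Together they have at most $rM_1k/M<\gamma'k/2$ internal vertices. Suppose that the ends of the next connector are embedded at $u$ and $u'$. Split it into two half-connectors at the middle vertex of the path between its ends. By (i), the set $Y_u\cap Y_{u'}\cap R$ has size at least $p|Y|/2$, so it contains an unused vertex $y$. By (ii), we can embed the two halves, from $u$ to $y$ and from $u'$ to $y$, on unused vertices of $R$. Doing this for every connector completes the embedding of $T$.
\end{proof}

\section{Proof of Proposition~\ref{prop:counter}}\label{sec:counter}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $1/q\ll c\ll1$, where $q\equiv1\pmod{r(r-1)}$ is prime, and let $n=q^2$. Fix an $r$-uniform Steiner system of order $q$. Place an independent, uniformly random copy of it on each line of the affine plane of order $q$. This gives a Steiner system $H$ of order $n$. Let $T$ consist of one edge and $\lceil(1/2-c)n/(r-1)\rceil$ further edges at each of two of its vertices. Then $d(H)=(n-1)/(r-1)\geq(1+c)e(T)$. We show that with high probability $H$ does not contain $T$.

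Fix images $u,v$ for the two centres of $T$, and let $V'$ be the set of points off the line $uv$. The other lines through $u$ partition $V'$ into $q$ \emph{rows} of size $q-1$, and those through $v$ partition it into $q$ \emph{columns}. Each row meets all but one column. The links of $u$ and $v$ induce independent uniform partitions of the rows and columns into $(r-1)$-sets.

Given a copy of $T$, let $S$ be the set of points of $V'$ covered by its edges at $u$. Let $S'$ be the set of points of $V'$ not covered by its edges at $v$. Then $S$ is a union of sets in the link of $u$, the set $S'$ is a union of sets in the link of $v$, and
\begin{equation}\label{eq:bisect}
S\subseteq S',\qquad|S|,\,|V'\setminus S'|\geq(1/2-c)n-q,\qquad|S'\setminus S|\leq3cn.
\end{equation}

For a fixed pair $(S,S')$ satisfying~\eqref{eq:bisect}, let
\[
N_1=\prod_{\text{rows }Z}\binom{q-1}{|S\cap Z|},\qquad N_2=\prod_{\text{columns }Z}\binom{q-1}{|S'\cap Z|}.
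\]
We claim that $N_1N_2\geq e^{n/20000}$. Otherwise, $S$ has density outside $[0.01,0.99]$ in all but $q/100$ rows, and the same holds for $S'$ and the columns. Then at least $q/3$ rows have $S$-density above $0.99$, and at least $q/3$ columns have $S'$-density below $0.01$. These rows and columns cross in at least $n/10$ points, of which at most $n/50$ lie outside $S$ or inside $S'$. This contradicts $S\subseteq S'$.

Since $\binom ma^{r-1}\leq\binom{(r-1)m}{(r-1)a}$, the probability that $S$ and $S'$ are unions of sets in the respective links is at most $(N_1N_2)^{1/(r-1)-1}\leq(N_1N_2)^{-2/3}$. There are at most $q^{2q}$ choices for the intersection sizes defining $N_1$ and $N_2$. For each choice, at most $\min\{N_1,N_2\}\sum_{i\leq3cn}\binom ni$ pairs satisfy~\eqref{eq:bisect}. So $H$ contains $T$ with probability at most
\[
n^2q^{2q}e^{-n/120000}\sum_{i\leq3cn}\binom ni=o(1).\qedhere
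\]
\end{proof}

\section{Concluding remarks}

Our result is asymptotic in $k$, and the proof gives no useful bound on the error term. It would be interesting to decide whether there is an absolute constant $C$ such that $\exl(n,T)\leq(k/3+C)n$ for every $3$-hypertree $T$ with $k$ edges.

The assumption $r=3$ enters only through Lemma~\ref{lem:merge}. Two graph matchings form paths and cycles, which fall into bounded components after few deletions. Two matchings of triples can instead intersect like an expander, and this is what Proposition~\ref{prop:counter} exploits. For $r\geq4$, it remains open to find the least $c_r$ such that average degree $(c_r+o(1))k$ forces all $r$-hypertrees with $k$ edges. We have shown that $c_r>1$, and that only hypertrees with a vertex of linear degree can be responsible.

\end{document}
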